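\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{notation}{Notation}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\empt}{\varepsilon}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\numberwithin{equation}{section}

\title{Powers in episturmian words: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\hrule
\begin{abstract}
Glen (2007) found all integer powers in the \emph{strict standard episturmian words} whose directive words run cyclically through the alphabet. We give a short, self-contained proof of her classification. The primitive root of a power is a \emph{return word}, and a return word can be desubstituted until it becomes a single letter. This yields one formula for the $l$-th powers of each length in an arbitrary episturmian word, of which Glen's theorems are special cases.
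\end{abstract}
\hrule

\section{Introduction}

The \emph{episturmian words} of Droubay, Justin and Pirillo \cite{DJP} carry much of the theory of Sturmian words over to larger alphabets. The integer powers in Sturmian words were classified by Damanik and Lenz \cite{DL}. Glen \cite{G} extended their classification to the episturmian words $\bs$ whose directive words visit $k$ letters in cyclic order, and left the general case open.

Glen's proof develops generalized singular words and analyses how factors align with a hierarchy of partitions of $\bs$. We know of no other proof for all $k$. For $k=2$, Peltom\"aki \cite{P} gave a proof based on circle rotations and the Three Distance Theorem. The Tribonacci word has been treated mechanically by Mousavi and Shallit \cite{MS}, and through gaps between occurrences of factors by Huang and Wen \cite{HW}.

Here we derive the whole classification from one induction, Lemma \ref{L:return}. It places every power inside an explicit periodic factor, after which it only remains to compute the lengths of these factors. The argument needs no singular words, alignment lemmas or complexity counts, and it treats squares and higher powers together. It also applies to every directive word, and so covers the case left open in \cite{G}.

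The ingredients have precedents. Lemma \ref{L:return} is a form of the description of return words due to Justin and Vuillon \cite{JV}; see also Parshina and Zamboni \cite{PZ}. The identities of Section \ref{S:prelim} go back to Justin and Pirillo \cite{JP}. Return words are used to study repetitions in \cite{HW} and by Dolce, Dvo\v{r}\'akov\'a and Pelantov\'a \cite{DDP}. In \cite{DP}, return words of bispecial factors are desubstituted to compute critical exponents of Arnoux--Rauzy words. Our contribution is the direct route from these ideas to the exact set of powers of each length. We prove everything we use about episturmian words from their definition by morphisms.

Section \ref{S:prelim} fixes the notation, and Section \ref{S:class} describes Glen's class. The general formula is proved in Section \ref{S:general}. In Section \ref{S:powers} we deduce Glen's theorems and give two examples.

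\section{Definitions and notations} \label{S:prelim}

\subsection{Words}

Words are taken over a finite alphabet $\cA$, the empty word is $\empt$, and positions in a word are counted from $0$. We write $v\prec y$ if $v$ is a factor of $y$, and $|v|_a$ for the number of letters $a$ in $v$. The \emph{conjugate} $C_c(w)$ is obtained by moving the first $c$ letters of $w$ to its end. Recall that a non-empty word is a power of a unique \emph{primitive} word, and that a primitive word $w$ has $|w|$ distinct conjugates.

If $z$ occurs in an infinite word $\bt$ at consecutive positions $c<c'$, then the factor $w$ occupying positions $c,\ldots,c'-1$ is a \emph{return word} of $z$. Equivalently, $wz\prec\bt$ and $z$ occurs exactly twice in $wz$, as a prefix and as a suffix. The return words of $\empt$ are the letters of $\bt$.

For a given infinite word $\bt$, and for $m\geq1$ and $l\geq2$, put
\[
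 \cP(m;l):=\{w : |w|=m,\ w^l\prec\bt\},\qquad p(m;l):=|\cP(m;l)|.
\]

\subsection{Episturmian words}

For a letter $a$, let $\Psi_a$ be the morphism with $\Psi_a(a)=a$ and $\Psi_a(x)=ax$ for $x\neq a$. The images of letters are called \emph{blocks}. In an image under $\Psi_a$, the blocks begin exactly at the letters $a$. In particular, $\Psi_a$ is injective.

We take the following characterization from \cite{JP} as our definition. An infinite word $\bt$ is \emph{standard episturmian} with \emph{directive word} $x_1x_2x_3\cdots$ if there are infinite words $\bt^{(0)}=\bt,\bt^{(1)},\bt^{(2)},\ldots$ such that $\bt^{(j-1)}=\Psi_{x_j}(\bt^{(j)})$ for all $j\geq1$. Thus $\bt^{(j)}$ is standard episturmian and is directed by $x_{j+1}x_{j+2}\cdots$. An \emph{episturmian} word is an infinite word with the same factors as a standard one, so it suffices to study standard words.

For $j\geq0$ and a letter $x$, set
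\[
 \mu_j:=\Psi_{x_1}\cdots\Psi_{x_j},\quad h_j:=\mu_j(x_{j+1}),\quad
 \pi_j:=h_{j-1}\cdots h_1h_0,\quad R_j(x):=\mu_j(x)\pi_j,
\]
where $\mu_0$ is the identity and $\pi_0=\empt$. (The word $\pi_j$ is the palindromic prefix denoted by $u_{j+1}$ in \cite{G,JP}.) Also put $\Phi_a(v):=\Psi_a(v)a$. Since $\mu_j(\Phi_{x_{j+1}}(v))\pi_j=\mu_{j+1}(v)h_j\pi_j$, induction gives $\Phi_{x_1}\cdots\Phi_{x_j}(v)=\mu_j(v)\pi_j$. In particular,
\begin{equation}\label{eq:Phi}
 \pi_j=\Phi_{x_1}\cdots\Phi_{x_j}(\empt),\qquad R_j(x)=\Phi_{x_1}\cdots\Phi_{x_j}(x).
\end{equation}
Every block begins with $a$. Hence, if $v$ is a factor (resp.\ prefix) of $y$, then $\Phi_a(v)$ is a factor (resp.\ prefix) of $\Phi_a(y)$ for finite $y$, and of $\Psi_a(y)$ for infinite $y$.

We call the pair $(j,x)$ \emph{admissible} if $x\in\{x_{j+1},x_{j+2},\ldots\}$.

\begin{lemma}\label{L:basic}
Let $j\geq0$ and let $x$ be a letter.
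\begin{itemize}
\item[\emph{(i)}] $\pi_j$ is a prefix of $\bt$, and both $\pi_j$ and $R_j(x)$ are prefixes of $\mu_j(x)^\omega$.
\item[\emph{(ii)}] $(j,x)$ is admissible if and only if $x\prec\bt^{(j)}$, and then $R_j(x)\prec\bt$.
\item[\emph{(iii)}] $\mu_j(x)$ is primitive.
\item[\emph{(iv)}] If $x$ is absent from $x_1\cdots x_j$, then $\mu_j(x)=\pi_jx$. If its last occurrence there is $x_q$, then $\mu_j(x)=h_{j-1}\cdots h_{q-1}$, and so $\pi_j=\mu_j(x)\pi_{q-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Apply $\Phi_{x_1}\cdots\Phi_{x_j}$ to the prefix $\empt$ of $\bt^{(j)}$ and to the prefixes $\empt$ and $x$ of $x^\omega$.

(ii) By \eqref{eq:Phi}, the prefix $\pi_j$ has length at least $j$ and its letters are $x_1,\ldots,x_j$. So $\bt$ has the same letters as its directive word, and likewise for $\bt^{(j)}$. For the last claim, apply $\Phi_{x_1}\cdots\Phi_{x_j}$ to the factor $x$ of $\bt^{(j)}$.

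(iii) If $\Psi_a(v)=y^e$ with $v\ne\empt$, then each copy of $y$ begins with $a$ and so consists of whole blocks. Hence $v$ is an $e$-th power, and $\Psi_a$ preserves primitivity.

(iv) Iterate the following rule: $\mu_j(x)=h_{j-1}$ if $x=x_j$, and $\mu_j(x)=h_{j-1}\mu_{j-1}(x)$ otherwise.
\end{proof}

\section{A class of strict standard episturmian words} \label{S:class}

Let $\cA=\{a_1,\ldots,a_k\}$ with $k\geq2$, and read the subscripts of these letters modulo $k$. Fix positive integers $d_1,d_2,\ldots$, and let $\bs$ be the standard episturmian word directed by
\[
 a_1^{d_1}a_2^{d_2}\cdots a_k^{d_k}a_1^{d_{k+1}}a_2^{d_{k+2}}\cdots.
\]
As in \cite{G}, put $L_n:=d_1+\cdots+d_n$ (with $L_0=0$), $s_0:=a_1$, and
\begin{equation}\label{eq:sn}
 s_n:=\begin{cases}
 s_{n-1}^{d_n}\cdots s_0^{d_1}a_{n+1}&\text{if }1\leq n<k,\\
 s_{n-1}^{d_n}\cdots s_{n-k+1}^{d_{n-k+2}}s_{n-k}&\text{if }n\geq k.
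 \end{cases}
\end{equation}
Also put $D_n:=s_n^{d_{n+1}-1}s_{n-1}^{d_n}\cdots s_0^{d_1}$ for $n\geq0$, with the convention $|D_n|:=-1$ for $n<0$. The lengths $|D_n|$ are non-decreasing in $n$.

\begin{proposition}\label{P:blocks}
For the word $\bs$ and all $n\geq0$:
\begin{itemize}
\item[\emph{(i)}] $h_j=s_n$ for $L_n\leq j<L_{n+1}$, and hence $D_n=\pi_{L_{n+1}-1}$;
\item[\emph{(ii)}] $|\pi_{L_n}|=|s_n|+|D_{n-k}|$;
\item[\emph{(iii)}] $|D_{n'}|<|s_n|$ for all $n'<n$.
\end{itemize}
\end{proposition}
\begin{proof}
For $L_n\leq j<L_{n+1}$ we have $x_{j+1}=a_{n+1}$, so $h_j=\mu_{L_n}(a_{n+1})$. We prove (i) and (ii) by induction on $n$, using Lemma \ref{L:basic}(iv). If $n<k$, then $a_{n+1}$ is absent from $x_1\cdots x_{L_n}$, so $\mu_{L_n}(a_{n+1})=\pi_{L_n}a_{n+1}=s_n$. If $n\geq k$, its last occurrence there is $x_q$ with $q=L_{n-k+1}$. Then $\mu_{L_n}(a_{n+1})=h_{L_n-1}\cdots h_{q-1}=s_n$ and $\pi_{L_n}=s_nD_{n-k}$.

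For $n\geq1$ we also have $\pi_{L_n}=s_{n-1}D_{n-1}$, so (ii) gives
\[
 |s_n|-|D_{n-1}|=|s_{n-1}|-|D_{n-k}|\geq|s_{n-1}|-|D_{n-2}|.
\]
As $|s_0|-|D_{-1}|=2$, assertion (iii) follows.
\end{proof}

\section{Powers and return words} \label{S:general}

In this section $\bt$ is any standard episturmian word.

\begin{notation}
For a primitive word $\rho$, let
\[
 E(\rho):=\sup\{|R_j(x)| : (j,x)\text{ is admissible and }\mu_j(x)=\rho\},
\]
with $E(\rho):=0$ if there is no such pair. The value $\infty$ is allowed.
\end{notation}

\begin{theorem}\label{T:general}
Let $m\geq1$ and $l\geq2$. Write the prefix of $\bt$ of length $m$ as $\rho^e$ with $\rho$ primitive, and put $N:=\min\{|\rho|,\,E(\rho)-lm+1\}$. Then
\[
 \cP(m;l)=\{C_c(\rho^e): 0\leq c<N\}\qquad\text{and}\qquad p(m;l)=\max\{N,0\}.
\]
\end{theorem}

The proof rests on one lemma.

\begin{lemma}\label{L:return}
If $w$ is a return word of $z$ in $\bt$, then there is an admissible pair $(j,x)$ such that $w$ is conjugate to $\mu_j(x)$ and $wz\prec R_j(x)$.
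\end{lemma}
\begin{proof}
We use induction on $|wz|$, for all $\bt$ at once. If $z=\empt$, then $w$ is a letter and the pair $(0,w)$ works. So let $z\neq\empt$, and write $\bt=\Psi_a(\bt')$ with $a=x_1$ and $\bt'=\bt^{(1)}$.

In $\bt$, every letter other than $a$ stands between two $a$'s. Form $\hat z$ from $z$ by adding an $a$ at each end that is not already an $a$. Every occurrence of $z$ in $\bt$ extends to an occurrence of $\hat z$. So the same additions turn $wz$ into $\hat w\hat z$, where $\hat w$ is a return word of $\hat z$. Moreover, $\hat w$ is either $w$ or $w$ with its final $a$ moved to the front, so it is conjugate to $w$.

Since $\hat z$ begins and ends with $a$, each of its occurrences consists of whole blocks followed by the first letter of the next block. Thus $\hat z=\Phi_a(z')$ for a unique, possibly empty, word $z'$. Its positions in $\bt$ are exactly the numbers $|\Psi_a(y)|$ for which $yz'$ is a prefix of $\bt'$. Consecutive occurrences of $\hat z$ therefore come from consecutive occurrences of $z'$, and there is a return word $w'$ of $z'$ in $\bt'$ with
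\[
 \hat w=\Psi_a(w'),\qquad \hat w\hat z=\Phi_a(w'z').
\]

Each added $a$ is next to an end letter of $wz$ other than $a$, and the two ends are different positions because $|wz|\geq2$. Hence $|w'z'|+1=|\hat w\hat z|_a\leq|wz|$, and the induction hypothesis applies in $\bt'$. By \eqref{eq:Phi}, it gives $j\geq1$ and $x\in\{x_{j+1},x_{j+2},\ldots\}$ such that
\[
 w'\text{ is conjugate to }\Psi_{x_2}\cdots\Psi_{x_j}(x)
 \qquad\text{and}\qquad w'z'\prec\Phi_{x_2}\cdots\Phi_{x_j}(x).
\]
Apply $\Psi_a$ to the first relation and $\Phi_a$ to the second. Then $\hat w$, and hence $w$, is conjugate to $\mu_j(x)$, and $wz\prec\hat w\hat z\prec R_j(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
Let $w\in\cP(m;l)$, and write $w=v^f$ with $v$ primitive. The conjugates of $v$ are distinct and $fl\geq2$, so $v^{fl-1}$ occurs in $v^{fl}$ only as a prefix and as a suffix. That is, $v$ is a return word of $v^{fl-1}$. By Lemma \ref{L:return}, $w^l\prec R_j(x)$ for an admissible pair with $|\mu_j(x)|=|v|$.

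It follows that $|\pi_j|\geq lm-|v|\geq m$. As $\pi_j$ is a prefix of both $\bt$ and $\mu_j(x)^\omega$, we get $\rho^e=\mu_j(x)^f$, and primitivity gives $\mu_j(x)=\rho$. So $w^l$ occurs in $\rho^\omega$ at a position $c\leq E(\rho)-lm$. Reducing $c$ modulo $|\rho|$, we obtain $w=C_c(\rho^e)$ with $0\leq c<N$.

Conversely, let $0\leq c<N$. Then some admissible pair has $\mu_j(x)=\rho$ and $|R_j(x)|\geq c+lm$. By Lemma \ref{L:basic}, $R_j(x)$ is a factor of $\bt$ and a prefix of $\rho^\omega$, so it contains $C_c(\rho^e)^l$ at position $c$. Finally, the listed conjugates are distinct because $\rho$ is primitive and $N\leq|\rho|$.
\end{proof}

The supremum defining $E$ is easy to evaluate.

\begin{lemma}\label{L:E}
If $(j,x)$ is admissible and $x\neq x_{j+1}$, then $E(\mu_j(x))=|\mu_j(x)|+|\pi_j|$.
\end{lemma}
\begin{proof}
Suppose that $\mu_{j'}(x')=\mu_j(x)$ with $j'>j$. By injectivity, $x=\Psi_{x_{j+1}}\cdots\Psi_{x_{j'}}(x')$. This word begins with $x_{j+1}$, a contradiction. So every pair $(j',x')$ in the supremum has $j'\leq j$, and hence $|\pi_{j'}|\leq|\pi_j|$.
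\end{proof}

\section{Powers occurring in $\bs$} \label{S:powers}

We now take $\bt=\bs$. Call a triple $(n,r,i)$ \emph{allowed} if
\[
 1\leq r\leq d_{n+1},\qquad 2\leq i\leq\min\{k,n+1\},\qquad (r,i)\neq(d_{n+1},k).
\]
For such a triple, put
\[
 s_{n,r,i}:=s_n^rs_{n-1}^{d_n}\cdots s_{n+2-i}^{d_{n+3-i}}s_{n+1-i},
\]
so that $s_{n,r,2}=s_n^rs_{n-1}$. The next statement gathers Theorems 6.1, 6.11, 6.12 and 6.17 of \cite{G}.

\begin{theorem}[Glen]\label{T:main}
Let $n\geq0$ and $l\geq2$.
\begin{itemize}
\item[\emph{(i)}] If $m=r|s_n|$ with $1\leq r\leq d_{n+1}$, then $\cP(m;l)=\{C_c(s_n^r):0\leq c<p(m;l)\}$, where
\[
 p(m;l)=\begin{cases}
 |s_n|&\text{if }lr<d_{n+1}+2,\\
 |D_{n-k}|+1&\text{if }lr=d_{n+1}+2,\\
 0&\text{if }lr>d_{n+1}+2.
 \end{cases}
\]
\item[\emph{(ii)}] If $m=|s_{n,r,i}|$ for an allowed triple, then
\[
 \cP(m;2)=\{C_c(s_{n,r,i}):0\leq c\leq|D_{n+1-i}|\},\qquad p(m;2)=|D_{n+1-i}|+1,
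\]
and $p(m;l)=0$ for $l\geq3$.
\item[\emph{(iii)}] For every other $m$ with $|s_n|\leq m<|s_{n+1}|$, we have $p(m;l)=0$.
\end{itemize}
\end{theorem}

\begin{remark}
The case $n=0$ covers the lengths $m\leq d_1$: the only possible $l$-th power is $(a_1^m)^l$, and it occurs exactly when $lm\leq d_1+1$.

The condition $i\leq n+1$ appears in \cite[Lemma 6.14]{G} but not in the theorems there, and it is needed. For $i>n+1$, the corresponding word in \cite{G} is $s_n^rs_{n-1}^{d_n}\cdots s_0^{d_1}a_{n+2-i}$. Its length is $(r+1)|s_n|$, which equals $|s_{n+1}|$ when $r=d_{n+1}$. So these lengths are already covered by (i), and the count in (ii) can fail for them. For instance, if $k=4$ and all $d_n=1$, then $(n,r,i)=(1,1,3)$ would give $p(4;2)=0$, although $(a_1a_2a_1a_3)^2\prec\bs$.
\end{remark}

In view of Theorem \ref{T:general}, we only have to compute $E$.

\begin{lemma}\label{L:values}
The words $s_n$ and $s_{n,r,i}$ are primitive, the words $s_n^{d_{n+1}}$ and $s_{n,r,i}$ are prefixes of $\bs$, and
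\[
 E(s_n)=(d_{n+1}+2)|s_n|+|D_{n-k}|,\qquad E(s_{n,r,i})=2|s_{n,r,i}|+|D_{n+1-i}|.
\]
Every other primitive word $\rho$ satisfies $E(\rho)<2|\rho|$.
\end{lemma}
\begin{proof}
All pairs $(j,x)$ are admissible for $\bs$. If $x=x_{j+1}$, then $\mu_j(x)=\mu_{j+1}(x)$. Increasing $j$ as needed, we may therefore restrict to words $\rho=\mu_j(x)$ with $x\neq x_{j+1}$. For these, $E(\rho)=|\rho|+|\pi_j|$ by Lemma \ref{L:E}. If $x$ is absent from $x_1\cdots x_j$, then $E(\rho)=2|\rho|-1$ by Lemma \ref{L:basic}(iv).

The remaining pairs are given by $j=L_n+r$ and $x=a_{n+2-i}$, where $n\geq0$, $1\leq r\leq d_{n+1}$ and $1\leq i\leq\min\{k,n+1\}$. The letter $x_{j+1}$ is $a_{n+1}$ if $r<d_{n+1}$, and $a_{n+2-k}$ if $r=d_{n+1}$. So $x\neq x_{j+1}$ holds in exactly two cases, which we evaluate by Lemma \ref{L:basic}(iv) and Proposition \ref{P:blocks}.
\begin{itemize}
\item $i=1$ and $r=d_{n+1}$. Then $\rho=h_{j-1}=s_n$ and $\pi_j=s_n^{d_{n+1}}\pi_{L_n}$, which has length $(d_{n+1}+1)|s_n|+|D_{n-k}|$.
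\item $(n,r,i)$ is allowed. Then $x$ last occurs in $x_1\cdots x_j$ as $x_q$ with $q=L_{n+2-i}$. Hence $\rho=h_{j-1}\cdots h_{q-1}=s_{n,r,i}$ and $\pi_j=s_{n,r,i}D_{n+1-i}$.
\end{itemize}
This gives the values of $E$. The other claims hold because $\mu_j(x)$ is primitive and $\pi_j$ is a prefix of $\bs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We apply Theorem \ref{T:general} with Lemma \ref{L:values}. By Proposition \ref{P:blocks}(iii), $0\leq|D_{n'}|+1\leq|s_n|$ whenever $n'<n$.

(i) The prefix of length $m$ is $s_n^r$, so
\[
 N=\min\bigl\{|s_n|,\ (d_{n+1}+2-lr)|s_n|+|D_{n-k}|+1\bigr\}.
\]
This is $|s_n|$, $|D_{n-k}|+1$, or at most $0$, in the three respective cases.

(ii) The prefix of length $m$ is $s_{n,r,i}$, so $N=\min\{m,\ (2-l)m+|D_{n+1-i}|+1\}$. As $m>|s_n|$, this is $|D_{n+1-i}|+1$ for $l=2$ and is negative for $l\geq3$.

(iii) Suppose that $p(m;l)>0$, and let $\rho^e$ be the prefix of length $m$, with $\rho$ primitive. Then $2e|\rho|\leq E(\rho)$, so $\rho$ is some $s_{n'}$ or $s_{n',r,i}$. In the first case $E(\rho)<(d_{n'+1}+3)|\rho|$, so $2e\leq d_{n'+1}+2$ and hence $e\leq d_{n'+1}$. In the second case $E(\rho)<3|\rho|$, so $e=1$. Either way, $\rho^e$ begins with $s_{n'}$ and arises from the product \eqref{eq:sn} for $s_{n'+1}$ by deleting at least one term. Thus $|s_{n'}|\leq m<|s_{n'+1}|$. So $n'=n$, and $m$ is one of the lengths in (i) or (ii).
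\end{proof}

\subsection{Examples}

\begin{example}
For the \emph{$k$-bonacci word}, all $d_n$ equal $1$. The squares are those of all conjugates of $s_n$, and those of the first $|D_{n+1-i}|+1$ conjugates of $s_ns_{n-1}\cdots s_{n+1-i}$ for $2\leq i\leq\min\{k-1,n+1\}$. The cubes are those of the first $|D_{n-k}|+1$ conjugates of $s_n$ for $n\geq k$. No fourth power occurs. \qed
\end{example}

\begin{example}
The word directed by $(abac)^\omega$ lies outside Glen's class. Here $x_4=c$, $\pi_3=abaaba$, $\mu_3(a)=aba$ and $\mu_3(b)=abaab$. Lemma \ref{L:E} gives $E(aba)=9$ and $E(abaab)=11$. By Theorem \ref{T:general},
\[
 \cP(3;2)=\{aba,baa,aab\},\quad \cP(3;3)=\{aba\},\quad \cP(5;2)=\{abaab,baaba\}.
\]
\qed
\end{example}

\section{Concluding remarks}

The cyclic order of the directive word was used only to express $\mu_j(x)$ and $\pi_j$ through the words $s_n$ and $D_n$. Theorem \ref{T:general} makes no assumption on the directive word, and Lemma \ref{L:basic}(iv) computes the words that it involves. Together they determine the integer powers in every episturmian word, strict or not, which answers the question at the end of \cite{G}.

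\end{document}
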